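\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[One distance on the space of oriented lines]{One Distance Determines the Isometries of the Space of Oriented Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space of oriented lines in $\R^3$ carries a neutral K\"ahler metric, for which the squared distance between two lines is their angle times their signed separation. We prove that any self-map of this space which preserves one non-zero value of this quantity is a proper rigid motion, possibly followed by the reversal of every line. The map is not assumed to be injective, surjective or measurable, and the value need only be preserved in one direction.

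The corresponding statement is proved for the neutral metric on $TS^n$, for every $n\geq1$. It fails for the value zero.
\end{abstract}

\maketitle

\section{Introduction}

Guilfoyle and Klingenberg \cite{GK} introduced a K\"ahler metric $\G$ of neutral signature on the space $TS^2$ of oriented lines in $\R^3$. By integrating the Killing equations they proved that the identity component of its isometry group is the group of proper rigid motions. Here we show that this rigidity requires no regularity of the map, and only one of the distances.

We work in all dimensions, on
\[
\T^n=TS^n=\{(u,p)\in\R^{n+1}\times\R^{n+1}:\ |u|=1,\ u\cdot p=0\},\qquad \G=du\cdot dp .
\]
For $n=2$ the line through $a$ with direction $u$ is the point $(u,a\times u)$, and $\G$ is a constant multiple of the metric of \cite{GK}. Let $x=(u,p)$ and $y=(v,q)$ with $v\neq-u$, and let $\theta\in[0,\pi)$ be the angle between $u$ and $v$. There is a unique geodesic from $x$ to $y$ along which the direction turns through less than $\pi$. Its signed squared length is the {\it interval}
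\begin{equation}\label{e:sigma}
\sigma(x,y)=-\frac{\theta}{\sin\theta}\,(p\cdot v+q\cdot u).
\end{equation}
For lines in $\R^3$ this is $\theta l$, where $l$ is their signed perpendicular distance. Both $\G$ and $\sigma$ are invariant under the group $\Gamma_n$ of maps
\[
(u,p)\mapsto(Au,\ Ap+KAu),\qquad A\in O(n+1),\quad K\in\mathfrak{so}(n+1).
\]
Our main result is a strong converse.

\vspace{0.1in}
\noindent{\bf Theorem 1.}
{\it Let $n\geq1$ and $c\neq0$. Let $f:\T^n\to\T^n$ be any map such that $\sigma(f(x),f(y))$ is defined and equal to $c$ whenever $\sigma(x,y)=c$. Then $f\in\Gamma_n$.}
\vspace{0.1in}

The condition $c\neq0$ cannot be dropped (section 7). Since isometries preserve the interval, we recover the theorem of \cite{GK}, now with all components of the group.

\vspace{0.1in}
\noindent{\bf Theorem 2.}
{\it For $n\geq2$ the isometry group of $(\T^n,\G)$ is $\Gamma_n$. A self-map of the space of oriented lines in $\R^3$ preserves one non-zero value of the interval if and only if it is a proper rigid motion, possibly followed by the reversal of every line.}
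\vspace{0.1in}

Earlier work on the symmetries of these metrics concerns smooth maps. Salvai \cite{Sal} and Alekseevsky, Guilfoyle and Klingenberg \cite{AGK} classify invariant metrics on spaces of oriented geodesics. Georgiou and Guilfoyle \cite{GG} study $\G$ on the tangent bundle of any Riemannian manifold. It is a Patterson--Walker metric, and the Killing fields of all such metrics are determined by Hammerl et al.\ \cite{H}.

The model for Theorem 1 is the theorem of Beckman and Quarles \cite{BQ}, that a self-map of $\R^n$, $n\geq2$, which preserves unit distance is an isometry. It was carried over to Minkowski space by Benz \cite{B1,B2} and Lester \cite{L1}, and to flat metrics of index at most two by Huckenbeck \cite{Hu}. For Riemannian manifolds see Mainkar and Schmidt \cite{MS}. Lester \cite{L2} treated bijections of the lines of $\R^3$ which preserve perpendicular distance one in both directions, which is a different relation from ours. We know of no earlier theorem of this type for $\G$.

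From the flat theory we borrow two ideas: parallelograms lead to Cauchy's functional equation, and large sets of mutually equidistant points prevent a map from collapsing. The classical rigid configurations are not available, because the interval is transcendental and the pairs with $\sigma=c$ form a continuum of $\Gamma_n$-orbits. In their place we use a dimension count, based on Ax's theorem \cite{Ax} and on o-minimality.

Section 2 rephrases the problem in terms of a graph, and section 3 solves it for $n=1$. Sections 4 and 5 study complete and complete multipartite subgraphs. In section 6 these are used to reduce Theorem 1 to the case $n=1$. The last section deals with the isometry group and with the value zero.

\section{The Interval on $\T^n$}

Write $\pr(u,p)=u$ for the {\it direction} of a point, and $F_u=\pr^{-1}(u)\cong u^\perp$ for the fibres. The description of geodesics by Jacobi fields used below is known \cite[Theorem 2]{GG}.

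\begin{Prop}\label{p:geo}
If $v\neq-u$, exactly one geodesic $[0,1]\to\T^n$ from $x=(u,p)$ to $y=(v,q)$ projects to a curve of length less than $\pi$. The squared $\G$-norm of its velocity is $\sigma(x,y)$. For $n\geq2$, a geodesic segment contains no point conjugate to its initial point if and only if its projection has length less than $\pi$.
\end{Prop}

\begin{proof}
The normal space of $\T^n$ in the flat space $(\R^{2n+2},du\cdot dp)$ is spanned by $(u,p)$ and $(0,u)$. So the geodesic equations are
\[
\ddot u=-\theta^2u,\qquad \ddot p=-\theta^2p-2\gamma u,
\]
where $\theta=|\dot u|$ and $\gamma=\dot u\cdot\dot p$ are constant. Thus $u(s)$ is a geodesic of $S^n$ and $p(s)$ is a Jacobi field along it. It follows that $\exp_x$ covers $\exp_u$, and is affine on fibres with linear part $d\exp_u$. This gives the first and last assertions.

The function $w(s)=u(0)\cdot p(s)+p(0)\cdot u(s)$ satisfies $\ddot w+\theta^2w=-2\gamma\cos\theta s$ and $w(0)=\dot w(0)=0$. Hence $w(1)=-\gamma\sin\theta/\theta$, which is (\ref{e:sigma}).
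\end{proof}

The dilation $(u,p)\mapsto(u,\lambda p)$, $\lambda\ne0$, multiplies $\sigma$ by $\lambda$ and normalises $\Gamma_n$. We may therefore take $c=-1$. Define $h$ on $[-1,1]$ by $h(\cos\theta)=\sin\theta/\theta$, $0\le\theta\le\pi$. Call $x$ and $y$ {\it adjacent} if $\sigma(x,y)=-1$, that is, if
\begin{equation}\label{e:adj}
u\neq\pm v\qquad\text{and}\qquad p\cdot v+q\cdot u=h(u\cdot v).
\end{equation}
Theorem 1 says that every homomorphism of this graph to itself belongs to $\Gamma_n$.

Let $N(y)$ be the set of neighbours of $y$. Two sets are {\it completely joined} if every point of one is adjacent to every point of the other. A {\it clique} is a set of pairwise adjacent points, and $\omega_n$ is the supremum of the sizes of cliques in $\T^n$. If $e_i$ is an orthonormal basis, the points $(e_i,\frac1\pi\sum_{j\neq i}e_j)$ form a clique, so
\begin{equation}\label{e:lower}
\omega_n\geq n+1.
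\end{equation}

A {\it $k$-flat} is a $k$-dimensional affine subspace of a fibre. Let $\Pi\subset\R^{n+1}$ be a subspace of dimension $n-k+1\geq2$, and let $\T(\Pi)$ be the copy of $\T^{n-k}$ built in $\Pi$. Orthogonal projection of $p$ to $\Pi$ maps the points with direction in $\Pi$ onto $\T(\Pi)$. By (\ref{e:adj}), two such points are adjacent if and only if their projections are. In this way we regard the $k$-flats parallel to $\Pi^\perp$ as the vertices of $\T(\Pi)$. Adjacent flats are completely joined.

\section{The Tangent Bundle of the Circle}

Put $u=(\cos\phi,\sin\phi)$ and $p=t(\sin\phi,-\cos\phi)$. This identifies $\T^1$ with the group $(\R/2\pi\Z)\times\R$; we call $\phi$ the {\it angle} and $t$ the {\it height}. The group $\Gamma_1$ consists of the maps $x\mapsto x_0\pm x$. By (\ref{e:adj}), two points are adjacent if and only if they differ by a {\it step}
\[
s(a)=(a,1/a),\qquad 0<|a|<\pi.
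\]
Sums of two steps fill an open set, so the steps generate the group and the graph is connected.

\begin{Lem}\label{l:circle}
\begin{enumerate}
\item[(a)] $\T^1$ contains no triangle, so $\omega_1=2$.
\item[(b)] For $z\neq0$, the equation $s(a)-s(b)=z$ has at most four solutions.
\item[(c)] Points with different angles are joined by a walk of length three.
\item[(d)] Let $s(a_1)+\dots+s(a_4)=0$, where no two cyclically consecutive $a_i$ have sum zero. Then either $a_3=-a_1$ and $a_4=-a_2$, or else
\begin{equation}\label{e:wind}
\Big|\frac1{a_i}+\frac1{a_j}\Big|>\frac2\pi\quad(i\neq j),\qquad
\frac1{|a_i|}\leq R(a_1):=\frac1{|a_1|}+\frac2{\pi-|a_1|}.
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
(a) If $a+b+c=0$ then $ab+bc+ca<0$. If $a+b+c=\pm2\pi$ then $a,b,c$ have the same sign. In neither case is $1/a+1/b+1/c=0$.

(b) The angle of $z$ leaves at most two non-zero values for $a-b$. The height then determines $ab$.

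(c) After exchanging the points if necessary, their difference is $(X,Y)$ with $0<X<\pi$, or with $X=\pi$ and $Y\leq0$. For small $c>0$ solve
\[
a+b=X-c,\qquad ab=\frac{X-c}{Y-1/c}.
\]
There is a solution with $b<0<a$, where $a\to X$ and $b\to0$ as $c\to0$. It satisfies $1/a+1/b+1/c=Y$. If $Y\leq0$ then $1/b+1/c<0$, so $b+c>0$ and $a<X$. Thus $a<\pi$ in both cases, and $(X,Y)=s(a)+s(b)+s(c)$.

(d) If $\sum a_i=0$, then $\sum1/a_i=0$ becomes $(a_1+a_2)(a_1+a_3)(a_2+a_3)=0$, and the first alternative holds. Otherwise we may assume $\sum a_i=2\pi$. Then three of the $a_i$ are positive, say $a,b,c$, and the fourth is $-d$ with $1/d=1/a+1/b+1/c$. Any pair of the $a_i$, or else the complementary pair, is positive, which gives the first inequality. All the $1/|a_i|$ are at most $1/d$. So the second inequality is clear if $a_1=-d$. If $a_1=a$, it follows from $b,c>\pi-a$.
\end{proof}

\begin{Prop}\label{p:circle}
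Every graph homomorphism $f:\T^1\to\T^1$ has the form $f(x)=x_0\pm x$.
\end{Prop}

\begin{proof}
By (a) and (c), points with different angles have different images. So if $b\neq\pm a$, part (d) applies to the image of the parallelogram with vertices $x$, $x+s(a)$, $x+s(a)+s(b)$, $x+s(b)$. This image is a parallelogram or satisfies (\ref{e:wind}).

Fix $a$ and consider the step $\Delta(x)=f(x+s(a))-f(x)$. We first show that
\begin{equation}\label{e:most}
\Delta(x+s(b))=\Delta(x)\quad\text{for all but $M$ values of }b,
\end{equation}
where $M$ is finite and depends only on $\Delta(x)$.

Call $b\neq\pm a$ exceptional if the equality fails. Put $x'=x+s(a)$ and write
\[
f(x+s(b))-f(x)=s(\beta_b),\qquad f(x'+s(b))-f(x')=s(\gamma_b).
\]
For exceptional $b$, (\ref{e:wind}) puts $1/\beta_b$ and $1/\gamma_b$ in an interval $[-R,R]$ depending only on $\Delta(x)$. Divide this into finitely many intervals of length at most $2/\pi$, and sort the exceptional $b$ into classes according to the intervals containing $1/\beta_b$ and $1/\gamma_b$.

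Fix $\tilde b$ in a class, and let $b\neq\pm\tilde b$ be in the same class. Consider the parallelograms spanned by $s(b)$ and $s(\tilde b)$ at $x$ and at $x'$. Their images violate the first inequality of (\ref{e:wind}), so they are parallelograms. Subtracting the two resulting identities gives
\[
\Delta(x+s(b)+s(\tilde b))-\Delta(x+s(b))=\Delta(x+s(\tilde b))-\Delta(x)\neq0.
\]
By (b), $\Delta(x+s(b))$ takes at most four values. Since
\[
s(\gamma_b)-s(\beta_b)=\Delta(x+s(b))-\Delta(x)\neq0,
\]
each value allows at most four $\beta_b$, and $\beta_b$ determines $b$. So each class has at most $18$ members, which proves (\ref{e:most}).

Next we show that $\Delta$ is constant. The map $(b,c)\mapsto s(b)+s(c)$ is a local diffeomorphism at $(1,2)$ and at $(2,1)$. For $y$ near $x$, every $z$ near $x+s(1)+s(2)$ can therefore be written as
\[
z=x+s(b)+s(c)=y+s(b')+s(c'),
\]
with $(b,c)$ near $(1,2)$ and $(b',c')$ near $(2,1)$. When $y=x$ we have $b'=c$. So for $y$ near $x$ the pair $(b,b')$ is a local coordinate system for $z$, and we let it range over a product of intervals.

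Let $M$ and $M'$ be the constants for $\Delta(x)$ and $\Delta(y)$, and let $L>M+M'$. Choose $L$ values of $b$ with $\Delta(x+s(b))=\Delta(x)$ and $L$ values of $b'$ with $\Delta(y+s(b'))=\Delta(y)$. Of the resulting $L^2$ points $z$, at most $LM$ have $\Delta(z)\neq\Delta(x)$, and at most $LM'$ have $\Delta(z)\neq\Delta(y)$. Hence $\Delta(x)=\Delta(y)$. Thus $\Delta$ is locally constant, and so constant.

This holds for every $a$. After a translation, $f$ is therefore a group homomorphism. Its height is $B_1(\phi)+B_2(t)$, with additive functions $B_1,B_2:\R\to\R$. Write $f(s(a))=s(\alpha(a))$. Fix $a$, and put $b_1=B_1(a)$ and $b_2=B_2(1/a)$. For rational $r\in(0,1]$,
\[
\alpha(ra)=\rho(r):=\frac{r}{b_1r^2+b_2}.
\]
As $\alpha$ is bounded, $b_2\neq0$. The relation $2s(ra)-5s(2ra)+2s(4ra)=0$ shows that the rational function $2\rho(r)-5\rho(2r)+2\rho(4r)$ takes values in $2\pi\Z\cap[-9\pi,9\pi]$ at all rational $r\in(0,1/4)$. It is therefore constant. If $b_1\neq0$ it would have a complex pole at $r^2=-b_2/b_1$. Hence $B_1=0$.

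Now $|B_2(t)|>1/\pi$ whenever $|t|>1/\pi$. An additive function whose graph is not dense in the plane is linear, so $B_2(t)=\kappa t$. Then $\alpha(a)=a/\kappa$, and $|\kappa|\geq1$. Applying $f$ to the relation $3s(3\pi/4)+s(-\pi/4)=0$ gives $2\pi/\kappa\in2\pi\Z$. So $\kappa=\pm1$, and $f(x)=\pm x$.
\end{proof}

\section{Cliques in $\T^n$}

We do not need the exact value of $\omega_n$. The following bound is enough; its proof uses power series in inner products, in the manner of Schoenberg \cite{Sch}.

\begin{Prop}\label{p:clique}
If the directions of a clique of size $m$ span a space of dimension $r$, then $m<\frac{10}{9}(r+1)$. In particular $\omega_2\leq4$, and $\omega_n<2n$ for $n\geq3$.
\end{Prop}

\begin{proof}
We have $h(t)=\int_0^1\cos(s\arccos t)\,ds$. For $0<s<1$ the integrand solves $(1-t^2)y''-ty'+s^2y=0$. So its Taylor coefficients at $t=0$ satisfy
\[
c_0=\cos\frac{s\pi}2,\qquad c_1=s\sin\frac{s\pi}2,\qquad (k+1)(k+2)c_{k+2}=(k^2-s^2)c_k.
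\]
Hence $h(t)=\sum a_kt^k$ for $|t|<1$, where $a_1=4/\pi^2$, $a_k>0$ for odd $k$, and $a_k<0$ for even $k\geq2$. By monotone convergence, applied to the odd and even parts, the expansion holds on $[-1,1]$. As $h(1)=1$ and $h(-1)=0$,
\[
\sum_{k\geq3\ \mathrm{odd}}a_k=\frac12-\frac4{\pi^2}<\frac1{10}.
\]

Let $(u_i,p_i)$ be the clique, so that $p_i\cdot u_j+p_j\cdot u_i=h(u_i\cdot u_j)-\delta_{ij}$. The space
\[
\Lambda=\Big\{\lambda\in\R^m:\ \sum\lambda_i=0,\ \sum\lambda_iu_i=0\Big\}
\]
has dimension at least $m-r-1$. Each matrix $\big((u_i\cdot u_j)^k\big)$ is the Gram matrix of the tensors $u_i^{\otimes k}$, so it is positive semidefinite. For $\lambda\in\Lambda$ we obtain
\[
|\lambda|^2=\sum_{i,j}\lambda_i\lambda_jh(u_i\cdot u_j)\leq\lambda^TB\lambda,\qquad
B_{ij}=\sum_{k\geq3\ \mathrm{odd}}a_k(u_i\cdot u_j)^k.
\]
Since $B$ is positive semidefinite, $m-r-1\leq\dim\Lambda\leq\operatorname{tr}B<m/10$.
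\end{proof}

Call $x,x'\in\T^n$ {\it separated} if $N(x)\cup N(x')$ contains a clique of size $\omega_n$. Identifying two separated points would create a clique that is too large. By Lemma \ref{l:circle}, points of $\T^1$ with different angles are separated.

\begin{Prop}\label{p:sep}
For $n\geq2$ there is a constant $d_n>0$ such that $(u,p)$ and $(u,p')$ are separated whenever $|p-p'|\geq d_n$.
\end{Prop}

\begin{proof}
The group $\Gamma_n$ is transitive on pairs in a common fibre with a given value of $|p-p'|$. So it suffices to find a connected family of such pairs, all separated, on which $|p-p'|$ is unbounded. Let $y_i=(v_i,q_i)$, $1\le i\le m=\omega_n$, be a clique.

Suppose first that $m<2n$. Choose a unit vector $u$ outside every proper subspace spanned by some of the $v_i$, and project the $v_i$ to $u^\perp$. A subfamily of rank $r$ projects to one of rank $\min(r,n)$. By Proposition \ref{p:clique}, it has at most $2\min(r,n)$ members.

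The Rado--Horn theorem \cite{Ho} says that a finite family of vectors is a union of two independent subfamilies if every subfamily has size at most twice its rank. So the indices split into sets $I$ and $I'$, on each of which the projections are independent. The points of $F_u$ adjacent to all $y_i$ with $i\in I$ form a flat $P$ of dimension $n-|I|$. Define $P'$ likewise from $I'$. Then $\dim P+\dim P'=2n-m>0$, and $P\times P'$ is the required family.

The only other case is $n=2$, $m=4$. Any three of the $v_i$ are independent, by Lemma \ref{l:circle}(a). Choose $u_0\neq\pm v_1,\pm v_2$ on the great circle through $v_1,v_2$ but not on the great circle through $v_3,v_4$. Let $u$ tend to $u_0$ along an arc which avoids both circles.

There is a unique $x(u)\in F_u$ adjacent to $y_1,y_2$, and a unique $x'(u)\in F_u$ adjacent to $y_3,y_4$. Both depend continuously on $u$, and $x'(u)$ stays bounded. A finite limit point of $x(u)$ would form with $y_1,y_2$ a triangle with coplanar directions, contrary to Lemma \ref{l:circle}(a). So $x(u)$ is unbounded, and the pairs $(x(u),x'(u))$ form the required family.
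\end{proof}

\section{Completely Joined Families}

For $U\subset\T^n$, let $W(U)$ be the span of the differences $u-u'$ with $u,u'\in\pr U$.

We use Ax's theorem \cite[Theorem 3]{Ax} in the following form. Let $y_1,\dots,y_m$ be complex-valued analytic functions on an interval, whose derivatives are linearly independent over $\mathbb{Q}$. Then $\mathbb{C}(y_1,\dots,y_m,e^{y_1},\dots,e^{y_m})$ has transcendence degree at least $m+1$ over $\mathbb{C}$.

\begin{Prop}\label{p:orth}
If two connected real-analytic submanifolds $U,U'\subset\T^n$ are completely joined, then $W(U)\perp W(U')$.
\end{Prop}

\begin{proof}
The space $W(U)$ is spanned by the projections of tangent vectors to $U$. So it suffices to prove $\dot u(s)\cdot\dot v(t)=0$ for analytic arcs $(u(s),p(s))$ in $U$ and $(v(t),q(t))$ in $U'$. The angle $\theta(s,t)\in(0,\pi)$ between $u(s)$ and $v(t)$ is analytic, and
\begin{equation}\label{e:theta}
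\cos\theta=u\cdot v,\qquad \frac{\sin\theta}{\theta}=p\cdot v+q\cdot u.
\end{equation}
For each fixed $t$, both $e^{i\theta(\cdot,t)}$ and $\theta(\cdot,t)$ are therefore algebraic over the field generated over $\mathbb{C}$ by the $2n+2$ coordinate functions of $(u(s),p(s))$. By Ax's theorem the functions $\partial_s\theta(\cdot,t)$ span a finite-dimensional space over $\mathbb{Q}$, which is countable. So for each $s$ the continuous function $t\mapsto\partial_s\theta(s,t)$ is constant. Thus $\theta=\alpha(s)+\beta(t)$.

Distinct translates of $\sin z/z=\frac12\int_{-1}^1e^{i\tau z}d\tau$ are linearly independent on any interval, by analyticity and uniqueness of the Fourier transform. If $\alpha$ and $\beta$ were both non-constant, the functions $s\mapsto\sin\theta/\theta$ would span an infinite-dimensional space as $t$ varies. By (\ref{e:theta}) they span a space of dimension at most $2n+2$. So $\theta$ depends on only one of the variables, and $\dot u\cdot\dot v=\partial_s\partial_t\cos\theta=0$.
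\end{proof}

To apply this to the images of an arbitrary map we need a notion of dimension. {\it Definable} will mean definable with parameters in the structure $\R_{\mathrm{an},\exp}$, which is o-minimal and has analytic cell decomposition \cite{DM}. The relation (\ref{e:adj}) is definable. We order the coordinates with $u$ first and use the following standard facts \cite{DM}, \cite[Chapters 3 and 4]{D}.

\begin{itemize}
\item Every definable set is a finite union of analytic cells. These are connected real-analytic submanifolds.
\item If $C\subset\T^n$ is a cell, so is $\pr C$, and $C$ is analytically diffeomorphic over $\pr C$ to a product $\pr C\times\R^j$.
\item A definable subset of a cell $C$ has dimension less than $\dim C$ if and only if it has no interior in $C$. We then call it {\it thin}.
\item In a definable family, the parameters whose fibre has a given dimension form a definable set. The part of the total space over this set has the dimension of the set plus that of the fibres.
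\end{itemize}

Call a cell $C\subset\T^n$ {\it pure} if, for every $y\in\T^n$, one of $C\cap N(y)$ and $C\setminus N(y)$ is thin in $C$.

\begin{Lem}\label{l:pure}
Every definable subset of $\T^n$ is a finite union of pure cells.
\end{Lem}

\begin{proof}
It suffices to treat a cell $C$. For $y=(v,q)$, the function
\[
g_y(u,p)=p\cdot v+q\cdot u-h(u\cdot v)
\]
is analytic where $u\neq-v$, and $N(y)$ is its zero set with the fibres $F_{\pm v}$ removed. If $\pr C$ is a point, $C$ is clearly pure. Otherwise $C\cap F_{\pm v}$ is thin, and the condition of purity holds at $y$ whenever $C\setminus F_{-v}$ is connected. So it can fail only if $\pr C$ is an arc containing $-v$, and $g_y$ vanishes identically over exactly one side of $-v$.

Orient the arc, and let $Y$ be the definable set of those $y$ for which this is the left side. We claim that $\pr Y$ is finite. If not, $Y$ contains a cell $D$ for which $-\pr D$ is an open subarc of $\pr C$. Choose a point of this subarc, and short open arcs $I$ and $J$ of $-\pr D$ immediately to its left and right. The part $U$ of $C$ over $I$ and the part $U'$ of $D$ over $-J$ are completely joined. But the arc $\pr C$ is analytic, so $W(U)=W(C)=W(U')\neq0$. This contradicts Proposition \ref{p:orth}.

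The same argument applies to the right side. Cutting $C$ along the fibres over the finitely many points $-v$ that occur, we obtain pure cells.
\end{proof}

For an arbitrary non-empty set $S\subset\T^n$, let $\dim S$ be the least dimension of a definable set containing $S$. The dimension of a finite union is the largest of the dimensions. A {\it component} of $S$ is a pure cell $C$ with
\[
\dim C=\dim(S\cap C)=\dim S.
\]
Every finite cover of $S$ by pure cells of dimension at most $\dim S$ includes a component. In particular, components exist.

Call two cells $C,D$ {\it linked} if the non-adjacent pairs form a thin subset of $C\times D$.

\begin{Lem}\label{l:link}
If $S$ and $S'$ are completely joined, then each component $C$ of $S$ is linked to each component $D$ of $S'$.
\end{Lem}

\begin{proof}
Let $Y$ be the definable set of $y\in D$ for which $C\setminus N(y)$ is thin. If $y\in S'\cap D$, then $N(y)$ contains $S\cap C$, so $y\in Y$ by purity of $C$. Hence $\dim Y=\dim D$.

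The non-adjacent pairs in $C\times Y$ have dimension less than $\dim C+\dim D$. So for $x$ outside a thin subset of $C$, the set $Y\setminus N(x)$ is thin in $D$. For such $x$ the set $D\cap N(x)$ is not thin, and $D\setminus N(x)$ is thin by purity of $D$.
\end{proof}

\begin{Prop}\label{p:count}
\begin{enumerate}
\item[(a)] Let $0\leq k\leq n-1$. If $C_1,\dots,C_m$ are pairwise linked cells of dimension at least $k$, not necessarily distinct, then $m\leq\omega_{n-k}$.
\item[(b)] If $C_1,C_2$ are linked cells with $\dim C_1\geq n-1$ and $\dim C_2\geq n$, then $C_1$ lies in a fibre.
\end{enumerate}
\end{Prop}

\begin{proof}
The tuples which are not cliques form a thin subset of $\prod C_i$. So there are non-empty connected open sets $U_i\subset C_i$, any two of which are completely joined. Put $b_i=\dim\pr C_i$ and $W_i=W(U_i)$. The $W_i$ are mutually orthogonal by Proposition \ref{p:orth}. If $b_i>0$ then $\dim W_i\geq b_i+1$, because $\pr U_i$ lies in the intersection of $S^n$ with a translate of $W_i$.

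For $u\in\pr U_i$, let $V_i(u)$ be the span of the differences $p-p'$ with $(u,p),(u,p')\in U_i$. Using (\ref{e:adj}), we have
\begin{equation}\label{e:V}
\dim V_i(u)\geq\dim C_i-b_i,\qquad V_i(u)\perp u,\qquad V_i(u)\perp\pr U_j\quad(j\neq i).
\end{equation}

(a) We may assume $m\geq3$. If some $b_i=0$, then (\ref{e:V}) gives a $k$-dimensional subspace $E$ orthogonal to the directions of all the $U_j$. One point from each $U_j$ then projects to a clique in $\T(E^\perp)$, so $m\leq\omega_{n-k}$.

Otherwise let $b_1\geq1$ be the least of the $b_i$. The spaces $V_1(u),W_2,\dots,W_m$ are mutually orthogonal, so
\[
n+1\geq(k-b_1)+(m-1)(b_1+1)\geq k+m.
\]
By (\ref{e:lower}), $m\leq n-k+1\leq\omega_{n-k}$.

(b) If $b_2=0$, then (\ref{e:V}) gives an $n$-dimensional subspace of $\R^{n+1}$ orthogonal to two independent vectors. So $b_2>0$. Suppose that also $b_1>0$. As $W_1$ is non-zero and orthogonal to $W_2$, some $u\in\pr U_1$ lies outside $W_2$. The space $V_1(u)$ is orthogonal to $\R u+W_2$, so
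\[
(n-1-b_1)+(b_2+2)\leq n+1.
\]
Exchanging the roles of the cells gives $(n-b_2)+(b_1+2)\leq n+1$. The sum of these two inequalities is $2n+3\leq2n+2$, which is false. So $b_1=0$.
\end{proof}

\section{Maps Preserving One Distance}

In the next two propositions $n\geq2$, and $f:\T^n\to\T^n$ is any graph homomorphism. For an $(n-1)$-flat $H$, regarded as a vertex of a copy of $\T^1$, let $N(H)\subset\T^n$ be the union of the flats adjacent to it.

\begin{Prop}\label{p:dim}
If $P$ is a $k$-flat with $0\leq k\leq n-1$, then $\dim f(P)\geq k$. If $H$ is an $(n-1)$-flat, then $\dim f(N(H))\geq n$.
\end{Prop}

\begin{proof}
The first assertion is trivial for $k=0$. Assume it for some $k\leq n-1$. Let $P_1,P_2,\dots$ be $k$-flats parallel to a subspace $E$, which are pairwise separated as vertices of $\T(E^\perp)\cong\T^{n-k}$. We claim that
\begin{equation}\label{e:grow}
\dim f\Big(\bigcup_iP_i\Big)\geq k+1.
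\end{equation}
If not, cover this image by finitely many pure cells of dimension at most $k$. Each $f(P_i)$ has dimension $k$, and so has a component among these cells. Hence some $f(P_i)$ and $f(P_j)$, $i\neq j$, have a common component $C$.

Let $Q_1,\dots,Q_m$, with $m=\omega_{n-k}$, be a clique in $\T(E^\perp)$ whose members are each adjacent to $P_i$ or to $P_j$. Choose a component $C_l$ of each $f(Q_l)$. The $m+1$ cells $C,C_1,\dots,C_m$ have dimension at least $k$, and are pairwise linked by Lemma \ref{l:link}. This contradicts Proposition \ref{p:count}(a), and proves (\ref{e:grow}).

If $k\leq n-2$, every $(k+1)$-flat contains such a sequence $P_i$. Indeed, by Proposition \ref{p:sep} we may take parallel $k$-flats spaced $d_{n-k}$ apart. This completes the induction. For $k=n-1$, take the $P_i$ to be neighbours of $H$ with distinct angles. Then (\ref{e:grow}) gives the second assertion.
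\end{proof}

\begin{Prop}\label{p:planes}
For each two-dimensional subspace $\Pi\subset\R^{n+1}$ there are a two-dimensional subspace $\Pi'$ and a map $F:\T(\Pi)\to\T(\Pi')$ such that $f(H)\subset F(H)$ for every vertex $H$ of $\T(\Pi)$. In the coordinates of section 3, $F(x)=x_0\pm x$.
\end{Prop}

\begin{proof}
Let $H$ be a vertex of $\T(\Pi)$, and choose a component $C$ of $f(H)$. It is linked to a component of $f(N(H))$. By Propositions \ref{p:dim} and \ref{p:count}(b), $C$ lies in a fibre. Let $F(H)$ be the affine span of $f(H)\cap C$ in that fibre. Its dimension is at least $n-1$.

Adjacency to a given point is an affine condition on a fibre. So every point of $f(N(H))$ is adjacent to all of $F(H)$. No point is adjacent to a whole fibre, so $F(H)$ is an $(n-1)$-flat. It is thus a vertex of $\T(\Pi'_H)$ for a unique plane $\Pi'_H$. By (\ref{e:adj}), all points of $f(N(H))$ have their directions in $\Pi'_H$.

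If $H_1$ and $H_2$ are adjacent, then taking affine spans twice shows that $F(H_1)$ and $F(H_2)$ are completely joined. Their two directions are independent, and lie in both $\Pi'_{H_1}$ and $\Pi'_{H_2}$. So these planes coincide. As $\T(\Pi)$ is connected, $\Pi'_H$ is a fixed plane $\Pi'$. Thus $F$ is a graph homomorphism, and it has the stated form by Proposition \ref{p:circle}.

Finally let $x\in H$. Since $x\in N(H_2)$ for each neighbour $H_2$ of $H$, the point $f(x)$ lies in a vertex $Z$ of $\T(\Pi')$ which is adjacent to every $F(H_2)$. These are all the neighbours of $F(H)$. By Lemma \ref{l:circle}(b), distinct vertices have at most four common neighbours. So $Z=F(H)$.
\end{proof}

\begin{Thm}
Let $n\geq1$ and $c\neq0$. Let $f:\T^n\to\T^n$ be any map such that $\sigma(f(x),f(y))$ is defined and equal to $c$ whenever $\sigma(x,y)=c$. Then $f\in\Gamma_n$.
\end{Thm}

\begin{proof}
As in section 2, we may assume that $f$ is a graph homomorphism. The case $n=1$ is Proposition \ref{p:circle}, so let $n\geq2$.

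The directions of any two points lie in a common plane. Proposition \ref{p:planes} therefore gives
\[
\pr f(x)\cdot\pr f(y)=\pr x\cdot\pr y\qquad\text{for all }x,y\in\T^n.
\]
Letting $\pr y$ run through an orthonormal basis, we find that $\pr f(x)=A\pr x$ for some $A\in O(n+1)$. After composing with an element of $\Gamma_n$, we may assume that $f(u,p)=(u,p')$.

Now $\Pi'=\Pi$ for every plane, and $F$ fixes angles. So $F$ adds a constant to the height. Hence, for each $w\perp u$, the number $(p'-p)\cdot w$ is independent of $p$. That is, $p'=p+K(u)$ for some $K(u)\perp u$.

When $u\neq\pm v$ there is an edge between $F_u$ and $F_v$. Applying (\ref{e:adj}) to this edge and its image gives
\[
K(u)\cdot v+K(v)\cdot u=0.
\]
This also holds when $u=\pm v$. Letting $v$ run through a basis shows that $K$ is the restriction of a linear map, and the same identity shows that this map is skew-symmetric.
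\end{proof}

\section{The Isometry Group of $\G$}

\begin{Thm}
For $n\geq2$ the isometry group of $(\T^n,\G)$ is $\Gamma_n$. A self-map of the space of oriented lines in $\R^3$ preserves one non-zero value of the interval if and only if it is a proper rigid motion, possibly followed by the reversal of every line.
\end{Thm}

\begin{proof}
An isometry takes geodesic segments without conjugate points to segments of the same kind and the same squared length. By Proposition \ref{p:geo} it preserves $\sigma$, so it lies in $\Gamma_n$ by Theorem 1.

For $n=2$ every skew-symmetric map has the form $Ku=b\times u$. If $A\in SO(3)$, the corresponding element of $\Gamma_2$ is the action on lines of the motion $a\mapsto Aa+b$. The element $(u,p)\mapsto(-u,-p)$ reverses every line, and together with the proper motions it generates $\Gamma_2$. The second assertion now follows from Theorem 1.
\end{proof}

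The reversal is central, so $\Gamma_2\cong(SO(3)\ltimes\R^3)\times\Z_2$. This is not isomorphic to the full Euclidean group, whose centre is trivial; improper motions change the sign of $\G$. Thus the restriction to identity components, which is made in the journal version of \cite{GK} but not in the preprint of 2004, is necessary.

\vspace{0.1in}
\noindent{\bf Example.}
For any $A\in GL(n+1,\R)$, the bijection
\[
(u,p)\mapsto\frac1{|Au|}\big(Au,\ (A^T)^{-1}p\big)
\]
multiplies $p\cdot v+q\cdot u$ by a positive factor, and preserves the condition $v\neq-u$. It therefore preserves the relation $\sigma=0$ in both directions. It lies in $\Gamma_n$ only if $A$ is orthogonal. So Theorem 1 fails for $c=0$ in every dimension, even for diffeomorphisms.

\end{document}
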